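\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[A short proof of quenched linear response]{A short proof of quenched linear response for random Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dragi\v cevi\'c and Sedro proved that the equivariant measures of a random product of nearby Anosov diffeomorphisms depend differentiably on a parameter. We give a short proof of their theorem, on the same Banach spaces and with a power bound on the remainder. The main observation is that a product of $N$ diffeomorphisms close to $T$ equals $T^{N-1}$ followed by one diffeomorphism close to $T$. The spectral gap of $T$ therefore passes directly to all random products, with no Lasota--Yorke inequality for the cocycle and no spectral perturbation theory.
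\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Dragi\v cevi\'c and Sedro \cite[Theorem 1]{DS}, which describes to first order how the statistics of a random hyperbolic system react to a perturbation.

Let $\sigma$ be an automorphism of a probability space $(\Omega,\mathcal F,\PP)$. For $\omega\in\Omega$ and $\epsilon$ in an interval $I\ni0$, let $T_{\omega,\epsilon}$ be a diffeomorphism close to a fixed transitive Anosov diffeomorphism $T$, and put
\[
T^{(n)}_{\omega,\epsilon}=T_{\sigma^{n-1}\omega,\epsilon}\circ\dots\circ T_{\omega,\epsilon}.
\]
The role of the SRB measure is played by a family of probability measures $h^\epsilon_\omega$ that is \emph{equivariant}: $T_{\omega,\epsilon}$ sends $h^\epsilon_\omega$ to $h^\epsilon_{\sigma\omega}$. \emph{Quenched linear response} means here that $\epsilon\mapsto h_\omega^\epsilon$ is differentiable at $0$, uniformly in $\omega$, with an explicit derivative.

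For one uniformly hyperbolic map, linear response is due to Ruelle \cite{R}. Gou\"ezel and Liverani \cite{GL} proved it again by constructing spaces of distributions on which the transfer operator has a spectral gap, and by extending the perturbation theory of \cite{KL}. In the quenched setting, uniformly expanding cocycles were treated in \cite{SR}, and cocycles that expand on average in \cite{DGS}.

For random Anosov maps, the proof in \cite{DS} has two stages. The first is exponential loss of memory for the cocycle. Following \cite{DFGTV}, it combines the spectral gap of $T$ with uniform Lasota--Yorke inequalities, a strong-to-weak perturbation bound \cite[Lemma 7.1]{GL} and a result of Conze and Raugi \cite[Proposition 2.10]{CR}. The second stage proves statistical stability with modulus $|\epsilon\log|\epsilon||$ and uses it to control the difference quotients. Crimmins and Nakano \cite{CN} instead apply the Gou\"ezel--Keller--Liverani theorem to a lifted operator. This also gives higher-order response, but again needs Lasota--Yorke inequalities and loss of memory for the cocycle. The recent abstract theorems of Dragi\v cevi\'c and Hafouta \cite{DH} and of Galatolo and Lucarini \cite{GaLu} take loss of memory as a hypothesis, and obtain the derivative by cutting a series at a logarithmic time.

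We replace the first stage by the identity
\begin{equation}\label{eq:factor}
S_N\circ\dots\circ S_1=S\circ T^{N-1},\qquad\text{where } S:=S_N\circ\dots\circ S_1\circ T^{-(N-1)}.
\end{equation}
If the $S_i$ are close enough to $T$, then $S$ is close to $T$. On densities of mean zero, $T^{N-1}$ contracts as strongly as we like, while $S$ costs a constant that does not depend on $N$. So the product contracts. We replace the second stage by one substitution: the expected first-order expansion solves the equivariance equation up to a small error, and hence is close to the true solution. No preliminary stability theorem is needed, and transfer operators are differentiated only once.

Like \cite{DS}, we quote from \cite{GL} the construction of the spaces and the spectral gap of the single map $T$. The four facts we use are stated in Section~\ref{sec:spaces}. None of them concerns a product of different maps or a difference of two transfer operators.

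We have not seen \eqref{eq:factor} used in this way, although loss of memory itself is known (see \cite{DFGTV}, and \cite{St} for a coupling approach). The other devices are borrowed. The lift of a cocycle to an operator on families appears in \cite{N,DFGTV,DS,CN}, and its Neumann series in \cite{GaLu}. Lemma~\ref{lem:response} is a variant of the usual resolvent argument for linear response; compare \cite{HM,GS,DH,GaLu}. Writing the derivative of a transfer operator as a divergence is classical.

Section~\ref{sec:main} states the theorem, Section~\ref{sec:abstract} contains two abstract lemmas, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:app} recovers the two applications given in \cite[Section 5]{DS}.

\section{Main theorem}\label{sec:main}

\subsection{The spaces of Gou\"ezel and Liverani}\label{sec:spaces}

Let $M$ be a compact connected $C^\infty$ Riemannian manifold with normalized volume $m$. Fix $r>4$ and a transitive Anosov diffeomorphism $T$ of class $C^{r+1}$.\footnote{As in \cite{GL}, for non-integer $r$ the class $C^r$ is the closure of $C^\infty$ in the H\"older norm. Maps in the full H\"older class are covered by lowering $r$ slightly, keeping $r>4$.} The group $\Diff^{r+1}(M)$ is a separable metrizable topological group. It acts on $C^r(M)$ by the transfer operators
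\[
\L_Sh=\bigl(h/|\det DS|\bigr)\circ S^{-1},\qquad \L_{S\circ S'}=\L_S\L_{S'}.
\]
For fixed $h\in C^r$, the formula shows that $S\mapsto\L_Sh$ is continuous with values in $C^4$.

In \cite[Section 3]{GL}, a family $\Sigma$ of \emph{admissible leaves} is attached to $T$. These are small discs of bounded geometry, almost tangent to the stable direction. The space $\B^{p,q}$ is the completion of $C^r(M)$ for the norm
\[
\|h\|_{p,q}=\max_{0\le k\le p}\ \sup\int_W v_1\cdots v_kh\cdot\varphi .
\]
The supremum is over $W\in\Sigma$, vector fields $v_i$ near $W$ with $\|v_i\|_{C^r}\le1$, and functions $\varphi$ on $W$ that vanish near $\partial W$ and satisfy $\|\varphi\|_{C^{q+k}}\le1$. We use the same three spaces as \cite{DS}:
\[
\B_{ss}=\B^{3,1},\qquad \B_s=\B^{2,2},\qquad \B_w=\B^{1,3}.
\]
The definition gives $\|h\|_w\le\|h\|_s\le\|h\|_{ss}\le C\|h\|_{C^3}$, so each space is separable and contains $C^3$. The following facts hold for each of the three.

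\begin{enumerate}
\item[(F1)] \cite[Proposition 4.1]{GL} The pairing $h(\phi)=\int h\phi\,dm$ extends to an injection of $\B^{p,q}$ into the distributions, and $|h(\phi)|\le C\|h\|_{p,q}\|\phi\|_{C^q}$. In particular $\B_{ss}\subset\B_s\subset\B_w$.

\item[(F2)] \cite[Lemma 3.2]{GL} For $k,W,\varphi$ as above and vector fields with $\|v_i\|_{C^{q+k}}\le1$,
\[
\Bigl|\int_Wv_1\cdots v_k(fh)\cdot\varphi\Bigr|\le C\|f\|_{C^{q+k}}\|h\|_{p,q}.
\]

\item[(F3)] \cite[Lemma 2.2 and the beginning of Section 7]{GL} There are a neighborhood $\U_0$ of $T$ in $\Diff^{r+1}(M)$ and $K\ge1$ such that $\|\L_Sh\|_{p,q}\le K\|h\|_{p,q}$ for all $S\in\U_0$.

\item[(F4)] \cite[Theorem 2.3]{GL} The operator $\L_T$ is quasi-compact on $\B^{p,q}$ with spectral radius $1$. Its only eigenvalue of modulus one is $1$, which is simple.
\end{enumerate}

Fact (F3) is only a bound for one change of variables: one pulls the integral over $W$ back by $S$, covers $S^{-1}W$ by boundedly many admissible leaves, and applies (F2).

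We record three consequences. First, by density, $(\L_Sh)(\phi)=h(\phi\circ S)$ for $S\in\U_0$, $h\in\B^{p,q}$ and $\phi\in C^q$. Thus $\L_S$ preserves the \emph{mass} $h(1)$, and it preserves the closed subspaces
\[
\B^0_*=\{h\in\B_*:h(1)=0\},\qquad *\in\{ss,s,w\}.
\]
Second, the spectral projection of $\L_T$ at $1$ has rank one and preserves mass, so its kernel is $\B_*^0$. Hence (F4) gives
\begin{equation}\label{eq:gap}
\|\L_T^n\|_{\B^0_*\to\B^0_*}\longrightarrow0 .
\end{equation}
Third, for a $C^4$ vector field $X$,
\begin{equation}\label{eq:div}
\|\Div(hX)\|_s\le C\|X\|_{C^4}\|h\|_{ss},\qquad \|\Div(hX)\|_w\le C\|X\|_{C^4}\|h\|_s .
\end{equation}
Indeed, $\Div(hX)=Xh+(\Div X)h$. Apply (F2) to the first term with $X$ as one more vector field, and to the second with $f=\Div X$. Since $p+q=4$, this uses at most four derivatives of $X$.

\subsection{Regularity assumptions and statement}

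Fix $s>1$ and put $\gamma=\min(1,s-1)$. Let $\U$ be a neighborhood of $T$ in $\Diff^{r+1}(M)$.

\begin{hyp}\label{hyp}
The map $\sigma$ is a bimeasurable, measure-preserving bijection of a probability space $(\Omega,\mathcal F,\PP)$, and $I\ni0$ is a bounded interval. The maps $T_{\omega,\epsilon}$, for $\omega\in\Omega$ and $\epsilon\in I$, belong to $\U$ and depend measurably on $\omega$. The curves $\epsilon\mapsto T_{\omega,\epsilon}$, read in a fixed finite system of charts, are bounded in $C^s(I,C^{r+1})$ uniformly in $\omega$.
\end{hyp}

In \cite[Hypothesis 1]{DS} the curves lie in a sufficiently small ball of $C^s(I,C^{r+1}(M,M))$ centered at a curve that passes through $T$ at $\epsilon=0$. After shrinking $I$, as \cite[Theorem 1]{DS} allows, this is a special case of Hypothesis~\ref{hyp}. We do not need ergodicity.

We write $\L_{\omega,\epsilon}$ for the transfer operator of $T_{\omega,\epsilon}$, and omit the index $\epsilon$ when it is $0$. Constants $C$ never depend on $\omega$, $\epsilon$ or $n$.

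\begin{theorem}\label{thm:main}
There is a neighborhood $\U$ of $T$ such that the following hold under Hypothesis~\ref{hyp}.
\begin{enumerate}
\item[(i)] For each $\epsilon\in I$ there is a bounded measurable map $\omega\mapsto h^\epsilon_\omega\in\B_{ss}$ such that, for every $\omega$, $h_\omega^\epsilon$ is a probability measure and $\L_{\omega,\epsilon}h^\epsilon_\omega=h^\epsilon_{\sigma\omega}$.

\item[(ii)] This family is unique. An equivariant family of elements of $\B_w$ of mass one equals $(h^\epsilon_\omega)$ everywhere if it is bounded, and almost everywhere if it is measurable.

\item[(iii)] There is a bounded family $(\hat h_\omega)$ in $\B_s^0$ such that
\begin{equation}\label{eq:expansion}
\sup_{\omega\in\Omega}\|h^\epsilon_\omega-h_\omega-\epsilon\hat h_\omega\|_w\le C|\epsilon|^{1+\gamma}.
\end{equation}
In particular, $\epsilon\mapsto h^\epsilon\in L^\infty(\Omega,\B_w)$ is differentiable at $0$.

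\item[(iv)] For every $\omega\in\Omega$ and $\phi\in C^3(M)$,
\begin{equation}\label{eq:formula}
\partial_\epsilon\Bigl[\int_M\phi\,dh^\epsilon_\omega\Bigr]\Big|_{\epsilon=0}
=\sum_{n=0}^\infty\int_M\partial_\epsilon\Bigl[\phi\circ T^{(n)}_{\sigma^{-n}\omega}\circ T_{\sigma^{-n-1}\omega,\epsilon}\Bigr]\Big|_{\epsilon=0}\,dh_{\sigma^{-n-1}\omega}.
\end{equation}
The series converges exponentially fast, uniformly in $\omega$.
\end{enumerate}
\end{theorem}

\section{Two abstract results}\label{sec:abstract}

\subsection{Loss of memory near a single map}

\begin{lemma}\label{lem:memory}
Let a topological group $G$ act on a normed space by linear maps $\L_S$, not necessarily bounded. Suppose that $\|\L_S\|\le K$ for all $S$ in a neighborhood $\U_0$ of $T\in G$, where $K\ge1$, and that $\|\L_T^n\|\to0$. Then there are a neighborhood $\U\subset\U_0$ of $T$ and constants $C>0$ and $\theta\in(0,1)$ such that
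\begin{equation}\label{eq:memory}
\|\L_{S_n}\cdots\L_{S_1}\|\le C\theta^n\qquad\text{for all $n$ and all }S_1,\dots,S_n\in\U .
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$ with $\|\L_T^{N-1}\|\le1/(2K)$. The element $S=S_N\cdots S_1T^{-(N-1)}$ depends continuously on $(S_1,\dots,S_N)$, and equals $T$ when every $S_i$ equals $T$. So there is a neighborhood $\U\subset\U_0$ of $T$ such that $S\in\U_0$ whenever $S_1,\dots,S_N\in\U$. In that case
\[
\|\L_{S_N}\cdots\L_{S_1}\|=\|\L_S\L_T^{N-1}\|\le\tfrac12 .
\]
Cutting a product of length $n$ into blocks of length $N$ gives \eqref{eq:memory} with $\theta=2^{-1/N}$ and $C=2K^N$.
\end{proof}

\subsection{Linear response for a Neumann series}

Let $E_{ss}\subset E_s\subset E_w$ be continuously embedded Banach spaces. For $\epsilon\in I$, let $A_\epsilon$ be an operator that acts on each of them with $\|A_\epsilon^n\|\le C\theta^n$, where $\theta<1$. Then
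\[
R_\epsilon:=(1-A_\epsilon)^{-1}=\sum_{n\ge0}A_\epsilon^n
\]
is bounded on each space, uniformly in $\epsilon$. Assume also that, for some operator $\hat A$,
\begin{equation}\label{eq:taylor}
\|\hat A\|_{ss\to s}\le C,\qquad
\|A_\epsilon-A_0\|_{s\to w}\le C|\epsilon|,\qquad
\|A_\epsilon-A_0-\epsilon\hat A\|_{ss\to w}\le C|\epsilon|^{1+\gamma}.
\end{equation}
We write $O_w(t)$ for an element of $E_w$ of norm at most $Ct$.

\begin{lemma}\label{lem:response}
Let $g^\epsilon=g+\epsilon\hat g+O_w(|\epsilon|^{1+\gamma})$, with $g\in E_{ss}$ and $\hat g\in E_s$. Put $u=R_0g\in E_{ss}$ and $\hat u=R_0(\hat g+\hat Au)\in E_s$. Then
\[
R_\epsilon g^\epsilon=u+\epsilon\hat u+O_w(|\epsilon|^{1+\gamma}).
\]
\end{lemma}

\begin{proof}
Since $(1-A_0)u=g$ and $(1-A_0)\hat u=\hat g+\hat Au$, we have
\[
(1-A_\epsilon)(u+\epsilon\hat u)=g+\epsilon\hat g-(A_\epsilon-A_0-\epsilon\hat A)u-\epsilon(A_\epsilon-A_0)\hat u .
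\]
By \eqref{eq:taylor}, the right side is $g^\epsilon+O_w(|\epsilon|^{1+\gamma})$. Now apply $R_\epsilon$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The group $\Diff^{r+1}(M)$ acts on the $C^r$ functions of mean zero, which are dense in each $\B^0_*$. By (F3) and \eqref{eq:gap}, Lemma~\ref{lem:memory} applies to this action for each of the three norms. We fix $\U$ so that \eqref{eq:memory} holds on $\B_{ss}^0$, $\B_s^0$ and $\B_w^0$. We also take $\U$ small enough that its elements can be read in the same charts and that they and their inverses are uniformly bounded in $C^5$.

It remains to expand a single transfer operator in $\epsilon$.

\begin{lemma}\label{lem:onestep}
There are operators $\hat\L_\omega\colon\B_{ss}\to\B^0_s$ such that $A_\epsilon=\L_{\omega,\epsilon}$ and $\hat A=\hat\L_\omega$ satisfy \eqref{eq:taylor} on $\B_{ss},\B_s,\B_w$, uniformly in $\omega$. For $h\in\B_{ss}$ and $\phi\in C^2$,
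\begin{equation}\label{eq:hatL}
(\hat\L_\omega h)(\phi)=h\bigl(\partial_\epsilon[\phi\circ T_{\omega,\epsilon}]|_{\epsilon=0}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$ and write $S_t=T_{\omega,t}$, $\dot S_t=\partial_tS_t$ and $\L_t=\L_{\omega,t}$. Define
\[
X_t=\dot S_t\circ S_t^{-1},\qquad D_th=-\Div(hX_t),\qquad \hat\L_\omega=D_0\L_0 .
\]
The vector fields $X_t$ are uniformly bounded in $C^5$. In charts,
\[
(X_t-X_{t'})\circ S_t=(\dot S_t-\dot S_{t'})-(X_{t'}\circ S_t-X_{t'}\circ S_{t'}).
\]
In the $C^4$ norm, the first bracket on the right is $O(|t-t'|^\gamma)$ by Hypothesis~\ref{hyp}, and the second is $O(|t-t'|)$ by the mean value inequality. So $\|X_t-X_{t'}\|_{C^4}\le C|t-t'|^\gamma$, and \eqref{eq:div} gives
\begin{equation}\label{eq:D}
\|D_t\|_{ss\to s}+\|D_t\|_{s\to w}\le C,\qquad \|D_t-D_0\|_{s\to w}\le C|t|^\gamma .
\end{equation}
With (F3), this proves the first bound in \eqref{eq:taylor}.

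By density it suffices to prove the remaining assertions for $h\in C^r$. For $\phi\in C^2$, a change of variables and an integration by parts give
\[
\frac{d}{dt}\int\phi\,\L_th\,dm=\int\partial_t[\phi\circ S_t]\,h\,dm=\int(X_t\phi)\,\L_th\,dm=\int\phi\,D_t\L_th\,dm .
\]
At $t=0$ this gives \eqref{eq:hatL}, and the choice $\phi=1$ shows that $\hat\L_\omega h$ has mass zero. The map $t\mapsto D_t\L_th$ is continuous into $C^3$, so integration in $t$ yields
\[
(\L_\epsilon-\L_0)h=\int_0^\epsilon D_t\L_th\,dt
\]
in $C^3$, and hence in all three spaces. By \eqref{eq:D} and (F3), $\L_\epsilon-\L_0$ therefore has norm $O(|\epsilon|)$ both from $\B_s$ to $\B_w$ and from $\B_{ss}$ to $\B_s$. Finally,
\[
(\L_\epsilon-\L_0-\epsilon\hat\L_\omega)h=\int_0^\epsilon\bigl[(D_t-D_0)\L_th+D_0(\L_t-\L_0)h\bigr]\,dt,
\]
and the integrand has $\B_w$ norm at most $C(|t|^\gamma+|t|)\|h\|_{ss}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
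Let $\ell^\infty(\Omega,\B_*)$ be the Banach space of all bounded families $u=(u_\omega)$ in $\B_*$, measurable or not, with the supremum norm. Define
\[
(\LL_\epsilon u)_{\sigma\omega}=\L_{\omega,\epsilon}u_\omega,\qquad(\hat\LL u)_{\sigma\omega}=\hat\L_\omega u_\omega .
\]
By Lemma~\ref{lem:onestep}, these operators satisfy \eqref{eq:taylor}. By \eqref{eq:memory}, $\|\LL_\epsilon^n\|\le C\theta^n$ on the subspaces $E_*=\ell^\infty(\Omega,\B_*^0)$. On these subspaces we are thus in the setting of Lemma~\ref{lem:response}, with $A_\epsilon=\LL_\epsilon$ and $\hat A=\hat\LL$.

\smallskip
(i) Let $\one$ be the family all of whose members are the constant function $1$, and put $g^\epsilon=\LL_\epsilon\one-\one\in E_{ss}$. The series $R_\epsilon g^\epsilon$ telescopes, so
\[
h^\epsilon:=\one+R_\epsilon g^\epsilon=\lim_{n\to\infty}\LL_\epsilon^n\one\qquad\text{in }\ell^\infty(\Omega,\B_{ss}).
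\]
Hence $\LL_\epsilon h^\epsilon=h^\epsilon$, which is equivariance. Each $(\LL_\epsilon^n\one)_\omega$ is a probability density. So $h_\omega^\epsilon$ is a nonnegative distribution of mass one, that is, a probability measure. Moreover $(\LL_\epsilon^n\one)_\omega\in C^4$ is a continuous function of $T_{\sigma^{-1}\omega,\epsilon},\dots,T_{\sigma^{-n}\omega,\epsilon}$. It is therefore measurable in $\omega$ as an element of $\B_{ss}$, and so is its limit.

\smallskip
(ii) Let $(k_\omega)$ be an equivariant family of mass one, and put $d(\omega)=\|k_\omega-h_\omega^\epsilon\|_w$. By \eqref{eq:memory}, $d(\omega)\le C\theta^nd(\sigma^{-n}\omega)$ for all $n$. If $d$ is bounded, then $d=0$. If $d$ is measurable, the invariance of $\PP$ gives $\PP(d>\delta)\le\PP(C\theta^nd>\delta)\to0$ for every $\delta>0$, so $d=0$ almost everywhere.

\smallskip
(iii) Applying \eqref{eq:taylor} to $\one$ gives $g^\epsilon=g^0+\epsilon\hat\LL\one+O_w(|\epsilon|^{1+\gamma})$. Lemma~\ref{lem:response} then yields \eqref{eq:expansion}, with
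\begin{equation}\label{eq:hath}
\hat h=R_0\bigl(\hat\LL\one+\hat\LL R_0g^0\bigr)=\sum_{n\ge0}\LL_0^n\,\hat\LL h^0\in E_s .
\end{equation}
As a limit of difference quotients, $\omega\mapsto\hat h_\omega\in\B_w$ is measurable.

\smallskip
(iv) By (F1) and \eqref{eq:expansion}, the left side of \eqref{eq:formula} is $\hat h_\omega(\phi)$. The $n$th term of \eqref{eq:hath} contributes
\[
(\LL_0^n\,\hat\LL h^0)_\omega(\phi)=\bigl(\hat\L_{\sigma^{-n-1}\omega}h_{\sigma^{-n-1}\omega}\bigr)\bigl(\phi\circ T^{(n)}_{\sigma^{-n}\omega}\bigr).
\]
Its modulus is at most $C\theta^n\|\phi\|_{C^2}$, and by \eqref{eq:hatL} it equals the $n$th term of \eqref{eq:formula}.
\end{proof}

\section{Applications}\label{sec:app}

Both results below are due to \cite[Section 5]{DS}, and we include them because their proofs also become short. We keep the setting of Theorem~\ref{thm:main} and fix a bounded measurable map $\omega\mapsto F_\omega\in C^4(M)$.

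\subsection{Annealed linear response}

Since \eqref{eq:expansion} is uniform in $\omega$, it can be integrated:
\[
\int_\Omega h^\epsilon_\omega(F_\omega)\,d\PP=\int_\Omega h_\omega(F_\omega)\,d\PP+\epsilon\int_\Omega\hat h_\omega(F_\omega)\,d\PP+O(|\epsilon|^{1+\gamma}).
\]
The derivative at $0$ is obtained by taking $\phi=F_\omega$ in \eqref{eq:formula} and integrating term by term.

\subsection{The variance in the central limit theorem}

Put $f^\epsilon_\omega=F_\omega-h_\omega^\epsilon(F_\omega)$. The variance in the quenched central limit theorem of \cite{DFGTV} is
\[
\Sigma_\epsilon^2=\int_\Omega h^\epsilon_\omega\bigl((f^\epsilon_\omega)^2\bigr)\,d\PP+2\sum_{n\ge1}\int_\Omega h^\epsilon_\omega\bigl(f^\epsilon_\omega\cdot f^\epsilon_{\sigma^n\omega}\circ T^{(n)}_{\omega,\epsilon}\bigr)\,d\PP .
\]

\begin{corollary}
The map $\epsilon\mapsto\Sigma^2_\epsilon$ is differentiable at $0$.
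\end{corollary}

\begin{proof}
Now let $g^\epsilon_\omega=f^\epsilon_\omega h^\epsilon_\omega$, which has mass zero. By (F2), multiplication by a $C^4$ function is bounded on all three spaces. So $g^0\in E_{ss}$, and \eqref{eq:expansion} gives $g^\epsilon=g^0+\epsilon\hat g+O_w(|\epsilon|^{1+\gamma})$, where $\hat g_\omega=f^0_\omega\hat h_\omega-\hat h_\omega(F_\omega)h_\omega$ defines an element of $E_s$. By the invariance of $\PP$,
\[
\Sigma_\epsilon^2=\int_\Omega(2R_\epsilon g^\epsilon-g^\epsilon)_\omega(F_\omega)\,d\PP .
\]
Lemma~\ref{lem:response} expands the integrand to first order, uniformly in $\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} J.-P. Conze and A. Raugi, \emph{Limit theorems for sequential expanding dynamical systems on $[0,1]$}, Contemp. Math. \textbf{430} (2007), 89--121.

\bibitem{CN} H. Crimmins and Y. Nakano, \emph{A spectral approach to quenched linear and higher-order response for partially hyperbolic dynamics}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1026--1057.

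\bibitem{DFGTV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random hyperbolic dynamical systems}, Trans. Amer. Math. Soc. \textbf{373} (2020), 629--664.

\bibitem{DGS} D. Dragi\v cevi\'c, P. Giulietti and J. Sedro, \emph{Quenched linear response for smooth expanding on average cocycles}, Comm. Math. Phys. \textbf{399} (2023), 423--452.

\bibitem{DH} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Quenched and annealed linear response for some partially hyperbolic skew products}, arXiv:2604.20402 (2026).

\bibitem{DS} D. Dragi\v cevi\'c and J. Sedro, \emph{Statistical stability and linear response for random hyperbolic dynamics}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 515--544; arXiv:2007.06088.

\bibitem{GaLu} S. Galatolo and V. Lucarini, \emph{A mathematical framework for linear response theory for nonautonomous systems}, arXiv:2603.19509 (2026).

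\bibitem{GS} S. Galatolo and J. Sedro, \emph{Quadratic response of random and deterministic dynamical systems}, Chaos \textbf{30} (2020), 023113.

\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.

\bibitem{HM} M. Hairer and A. J. Majda, \emph{A simple framework to justify linear response theory}, Nonlinearity \textbf{23} (2010), 909--922.

\bibitem{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.

\bibitem{N} Y. Nakano, \emph{Stochastic stability for fiber expanding maps via a perturbative spectral approach}, Stoch. Dyn. \textbf{16} (2016); arXiv:1508.07489.

\bibitem{R} D. Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. \textbf{187} (1997), 227--241.

\bibitem{SR} J. Sedro and H. H. Rugh, \emph{Regularity of characteristic exponents and linear response for transfer operator cocycles}, Comm. Math. Phys. \textbf{383} (2021), 1243--1289.

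\bibitem{St} M. Stenlund, \emph{Non-stationary compositions of Anosov diffeomorphisms}, Nonlinearity \textbf{24} (2011), 2991--3018.

\end{thebibliography}

\end{document}
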